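\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Finiteness and decidability in the Deligne-Simpson problem\\
with prescribed eigenvalues and arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{oq}[tm]{Open questions and comments}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
Fix polynomials $P_1,\ldots ,P_k$ and consider the irreducible tuples of
complex matrices $Y_j$, {\em of any size}, which satisfy $P_j(Y_j)=0$ and have
sum $0$ (resp. product $I$). The solution of the Deligne-Simpson problem tells
whether one given tuple of conjugacy classes occurs. We describe all tuples of
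classes which occur. For arbitrary eigenvalues we prove that 1) the group of
Katz operations restoring the eigenvalues is finitely generated and has
finitely many orbits on the solvable tuples of classes with a given index of
rigidity; hence only finitely many moduli varieties of each dimension arise,
all sizes taken together; 2) one can decide algorithmically whether a solution
exists in some size, even when the numbers of Jordan blocks are subjected to
arbitrary linear equations, inequalities and congruences.\\

{\bf AMS classification index:} 15A24, 16G20, 17B22, 34M50, 03B25
\end{abstract}

\section{Introduction}

The {\em Deligne-Simpson problem (DSP)} asks for which conjugacy classes of
$n\times n$-matrices one can choose representatives with product $I$ (the
multiplicative version) or with sum $0$ (the additive one) so that the tuple
is irreducible. Simpson \cite{Si} answered it for generic eigenvalues when one
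class has $n$ distinct eigenvalues. Kostov treated generic eigenvalues in
\cite{Ko1}. In \cite{Ko2}, for one class with distinct eigenvalues, he proved
that the variety of irreducible solutions is connected.

For a {\em single} tuple of classes both questions are now settled. Existence
is governed by a root system, see Theorem~\ref{known} below. The moduli
varieties are irreducible, by Crawley-Boevey \cite{CB3} in the additive version
and by Shu \cite{Sh2} in the multiplicative one.

In this paper only the eigenvalues are given, together with bounds on the sizes
of the Jordan blocks. The size $n$ and the numbers of blocks are unknown. Is
there a solution at all? How many essentially different rigid tuples, or
moduli varieties of a given dimension, are there? The known criterion can be
tested on the infinitely many candidates one after another, but it does not say
when to stop. For general finitely presented groups no stopping rule exists:
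the existence of a non-trivial finite-dimensional representation is
undecidable \cite{BW}. We show that for the DSP the whole infinite list of
answers has a finite and computable description.

Let $k\geq 3$ and $P_j(Y)=\prod _{a=1}^{l_j}(Y-\xi _{j,a})$, $j=1,\ldots ,k$.
The complex numbers $\xi _{j,a}$ may be repeated; in the multiplicative version
they are non-zero. A {\em solution} is a tuple $(Y_1,\ldots ,Y_k)$ of matrices
of some size $n\geq 1$ with $P_j(Y_j)=0$ and with sum $0$, resp. product $I$.

Consider the star with centre $0$ and with legs $[j,1],\ldots ,[j,l_j-1]$. Let
$r$ be its number of vertices, and let $\e _i$ be the basis of $\Z ^r$ indexed
by the vertices. The {\em type} of a solution is the vector $\alpha \in \Z ^r$
given by
\[ \alpha _0=n~,\qquad
\alpha _{[j,a]}={\rm rk}\,(Y_j-\xi _{j,1})\ldots (Y_j-\xi _{j,a})~.\]
It determines the conjugacy classes, and the number of Jordan blocks of $Y_j$
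with a given size and eigenvalue is a linear function of it. For any
$\alpha \in \Z ^r$ put $m_{j,a}=\alpha _{[j,a-1]}-\alpha _{[j,a]}$, where
$\alpha _{[j,0]}=\alpha _0$ and $\alpha _{[j,l_j]}=0$, and put
\[ \chi (\alpha )=\sum _{j,a}m_{j,a}\,\xi _{j,a}~,\qquad {\rm resp.}\qquad
\chi (\alpha )=\prod _{j,a}\xi _{j,a}^{m_{j,a}}~.\]
We write the values of $\chi$ additively in both versions. The lattice
$\ker \chi$ records the trace (resp. determinant) condition and the
non-genericity relations in all sizes.

Define a symmetric form by $(\e _i,\e _i)=2$, $(\e _i,\e _{i'})=-1$ for adjacent
vertices and $(\e _i,\e _{i'})=0$ otherwise. For a type $\alpha$ the number
$(\alpha ,\alpha )$ is Katz's index of rigidity. Put
$p(\alpha )=1-(\alpha ,\alpha )/2$. The reflections
$s_i(\alpha )=\alpha -(\alpha ,\e _i)\e _i$ generate the Weyl group $W$ of the
Kac-Moody root system of the star. Denote by $\Sigma (\chi )$ the set of
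positive roots $\alpha \in \ker \chi$ such that
$p(\alpha )>\sum p(\beta _\nu )$ whenever $\alpha =\sum \beta _\nu$ is a sum of
two or more positive roots from $\ker \chi$.

\begin{tm}\label{known}
(Crawley-Boevey \cite{CB2} in the additive version; Crawley-Boevey--Shaw
\cite{CBS}, Crawley-Boevey--Hubery \cite{CBHu} and Shu \cite{Sh1} in the
multiplicative one.) A tuple of conjugacy classes of type $\alpha$ contains an
irreducible solution if and only if $\alpha \in \Sigma (\chi )$.
\end{tm}

Every $\alpha \in \Sigma (\chi )$ with $\alpha _0>0$ is the type of a tuple of
classes (Proposition~\ref{adm}), and only finitely many elements of
$\Sigma (\chi )$ have $\alpha _0=0$. The irreducible solutions of type $\alpha$,
up to conjugacy, form a variety ${\cal M}(\alpha )$ of dimension $2p(\alpha )$.
It is a point in the {\em rigid} case $p(\alpha )=0$.

\begin{defi}
An element $w\in W$ is {\em admissible} for $\chi$ if it sends the positive
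roots from $\ker \chi$ to positive roots. The {\em Katz group} $G$ of the given
eigenvalues consists of the admissible $w$ with $\chi w^{-1}=\chi$.
\end{defi}

Thus $s_i$ is admissible exactly when $\chi (\e _i)\neq 0$. It is then realized
by a reflection functor \cite{CBHo,CBS}. On a leg this functor reorders the
eigenvalues; at the centre it is the middle convolution of Katz \cite{Ka},
combined with scalar twists. It induces isomorphisms of moduli varieties, see
\cite[Lemma 2.2]{CB1} and \cite[\S 5]{Ya} (for $\alpha _0=0$ the variety is a
point). So $G$ consists of the compositions of these operations which lead
back to the initial eigenvalues. It acts on $\Sigma (\chi )$, and
${\cal M}(g\alpha )\cong {\cal M}(\alpha )$ for $g\in G$.

Call a subset of $\Z ^r$ {\em linear} if it is defined by a Boolean combination
of linear inequalities and congruences with integer coefficients, not
necessarily homogeneous. Our result, proved in Section~\ref{prtm}, is

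\begin{tm}\label{main}
In both versions of the DSP, and for arbitrary eigenvalues, the following
holds.

1) The group $G$ is finitely generated, and $\Sigma (\chi )=G\cdot T$ for a
linear set $T$.

2) For each $d\geq 0$ the vectors $\alpha \in \Sigma (\chi )$ with
$p(\alpha )=d$ form finitely many $G$-orbits. Hence the varieties
${\cal M}(\alpha )$ of a given dimension, for all sizes $n$, fall into finitely
many isomorphism classes, and all rigid solutions are obtained from finitely
many of them by means of $G$.

3) There is an algorithm which, given the star, a basis of $\ker \chi$ and a
linear set ${\cal P}$, decides whether there exists an irreducible solution with
type in ${\cal P}$, and finds such a type if there is one. One may prescribe
the value of $p(\alpha )$ as well.

Generators of $G$, the set $T$ and a finite set meeting every orbit in 2) are
computable from the star, $\ker \chi$ and $d$.
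\end{tm}

\begin{cor}\label{cor}
Given polynomials $P_j$ with algebraic coefficients, one can decide whether
there exists a solution in some size, whether there exists a rigid irreducible
one, and whether there are infinitely many non-conjugate rigid irreducible
ones.
\end{cor}

{\bf Convention.} {\em A graph is called wild if its form is not positive
semi-definite. We assume throughout, in particular in the definition of $G$,
that the star is wild.}

This costs nothing. One can lengthen the legs by giving the $P_j$ new roots
which satisfy no additive (resp. multiplicative) relations with each other and
with the old ones. These roots never occur as eigenvalues of a solution, and
$\ker \chi$ and $\Sigma (\chi )$ do not change.

\begin{ex}
Let $\alpha$ be a positive real root with $\alpha _0>0$, and choose additive
eigenvalues with $\ker \chi =\Z \alpha$. Then $\Sigma (\chi )=\{ \alpha \}$. So
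for a fixed star the least size of a solution can be arbitrarily large.
\end{ex}

\begin{ex}
Look for idempotents $E_j$ such that
\[ aE_1+aE_2+bE_3+(2-2a-b)E_4+E_5=I~,\]
where $1,a,b$ are linearly independent over ${\bf Q}$. The type is
$(n;{\rm rk}E_1,\ldots ,{\rm rk}E_5)$, and $\ker \chi$ is spanned by
\[ \alpha =(1;0,0,0,0,1)~,\quad \delta =(2;1,1,1,1,0)~,\quad
\gamma =(0;1,-1,0,0,0)~.\]
The element $t_\gamma \in W$ of formula (\ref{transl}) below preserves $\chi$.
It can change the signs only of real roots with last coordinate $0$, and none
of these lies in $\ker \chi$. Hence $t_\gamma \in G$. Applying its powers to
$\alpha$, one obtains rigid irreducible solutions of all the types
\[ (8j^2+1;\,4j^2-2j,\,4j^2+2j,\,4j^2,\,4j^2,\,1)~,\qquad j\in \Z ~.\]
Thus the finiteness in part 2) holds only modulo $G$.
\end{ex}

The proof rests on one observation. Katz's algorithm lowers the size, but it
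changes the eigenvalues, and their $W$-orbit is in general infinite. If the
steps are taken in the order dictated by a straight line, then the eigenvalues
stay in a finite set which does not depend on the size
(Proposition~\ref{bounded}). For part 3) we show that a sufficiently long run
of the algorithm can be shortened without leaving ${\cal P}$.

\begin{oq}
1) The closest earlier finiteness result is Oshima's: for a given index of
rigidity there are finitely many basic spectral types \cite{Os1}; see
\cite{Os2} for their enumeration. It concerns the whole group $W$ and
disregards the eigenvalues, so it gives finitely many families of varieties,
not finitely many varieties. When all multiplicative eigenvalues are roots of
unity, the orbit of $\chi$ is finite and parts 1) and 2) are easy. Existence in
unspecified dimension has been studied for sums of orthogonal projections by
Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}.

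2) Parts 1) and 2) are an analogue of Sterk's finiteness theorem for K3
surfaces \cite{St}. His proof uses arithmetic groups, whereas here $W$ has in
general infinite covolume. The division into a thick part and cusps is standard
for geometrically finite groups \cite{Bo}. The removal of loops from a long run
is the pumping argument of automata theory.

3) Our bounds are computable but very large. We do not know the complexity of
the decision problems. Nor do we know whether one can decide that {\em every}
type in ${\cal P}\cap \ker \chi$ with $p(\alpha )\geq 0$ is solvable.

4) The question from \cite{Ko2} about the connectedness of the closure of the
variety of solutions in given classes, when no solution is irreducible, is not
treated here.
\end{oq}

\section{Preparation for the proof of Theorem \protect\ref{main}}
\subsection{The facts and tools we use\protect\label{facts}}

The propositions stated here are proved in Subsection~\ref{prprop}. We identify
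the image of $\chi$ with $A=\Z ^r/\ker \chi$. A {\em parameter} is any
homomorphism $\psi :\Z ^r\rightarrow A$. Admissibility for $\psi$ and the set
$\Sigma (\psi )$ are defined as for $\chi$. We put $\| y\| =\sum |y_i|$ for
vectors and $\| f\| =\max |f(\e _i)|$ for linear forms.\\

{\bf A) Roots and their depth.}

Put
\[ F=\{ y\in \R ^r~|~y_i\geq 0~{\rm and}~(y,\e _i)\leq 0~{\rm for~all~}i\} ~.\]
We use the following facts from \cite[Chapters 3--5]{Kac}. The reflection $s_i$
permutes the positive roots other than $\e _i$. Root strings in the direction
$\e _i$ are unbroken. The non-zero integer points of $F$ with connected support
are imaginary roots, and $W$ permutes the positive imaginary roots. As the star
is wild, there is an integer vector $x$ with $x_i>0$ and $(x,\e _i)<0$ for all
$i$. {\em We fix such a vector $x$.}

Call a positive root {\em terminal} if it is some $\e _i$ or lies in $F$.

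\begin{prop}\label{depth}
There is a function $D$ from the roots to the non-negative integers, the
{\em depth}, which vanishes on terminal roots and satisfies
$|D(s_i\alpha )-D(\alpha )|\leq 1$. If $\alpha \neq \e _i$ is positive and
$(\alpha ,\e _i)>0$, then $D(s_i\alpha )=D(\alpha )-1$.
\end{prop}

{\bf B) Admissible elements.}

The following statements are elementary; compare with \cite[\S 5]{CB1}.

\begin{prop}\label{adm}
1) If $w$ is admissible for $\psi$, then $w\Sigma (\psi )=\Sigma (\psi w^{-1})$
and $w^{-1}$ is admissible for $\psi w^{-1}$. If moreover $w'$ is admissible for
$\psi w^{-1}$, then $w'w$ is admissible for $\psi$. Every admissible element is
a composition of successively admissible reflections $s_i$.

2) If $\alpha \in \Sigma (\psi )$, $\alpha \neq \e _i$ and $(\alpha ,\e _i)>0$,
then $s_i$ is admissible for $\psi$.

3) Every $\alpha \in \Sigma (\chi )$ with $\alpha _0>0$ is the type of a tuple
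of conjugacy classes.
\end{prop}

{\bf C) Linear sets.}

By Presburger's theorem \cite{Pr}, every set defined by a first-order formula
in $(\Z ,+,<)$ is linear. A description of it without quantifiers can be
computed, and one can decide whether it is empty. Put
\[ T(\psi )=\{ \alpha \in \Sigma (\psi )~|~\alpha \in F~
\mbox{or the support of $\alpha$ is not wild}\} ~.\]

\begin{prop}\label{terminal}
The set $T(\psi )$ is linear and computable. So are its subsets
$\{ p(\alpha )=d\}$. For each $d$ the terminal roots $\alpha \in \Sigma (\psi )$
with $p(\alpha )=d$ form a finite computable set.
\end{prop}

{\bf D) The cone $F$ and its cusps.}

The form is positive definite on the hyperplane $y_0=0$, and $(x,x)<0$. So it
is non-degenerate of signature $(r-1,1)$. In particular, if $\delta \neq 0$ is
isotropic, then the form on $\delta ^\perp$ is positive semi-definite with
radical $\R \delta$. Write $c(y)=-(y,y)$.

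The cone $F$ is generated by the primitive integer vectors on its finitely many
extremal rays; we call them {\em generators}. One has $(y,y')\leq 0$ whenever
$y\in F$ and $y'\geq 0$. Let $\Delta$ be the set of isotropic generators. For
$\delta \in \Delta$ and any other generator $v$ one has $(v,\delta )\leq -1$.
Hence every $y\in F$ can be written as
\begin{equation}\label{dec}
y=\mu \delta +y'~,\qquad \mu \geq 0~,\qquad \| y'\| \leq C\,|(y,\delta )|~.
\end{equation}
Here and below $C$ denotes constants computable from the star. Constants $C_R$
depend in addition on a number $R\geq 2$. The {\em cusps} are the relatively
open subsets
\[ U_\delta =\{ y\in F~|~c(y)>R\,(y,\delta )^2\} ~,\qquad \delta \in \Delta ~.\]

\begin{prop}\label{lorentz}
Let $y\in F$ with $c=c(y)>0$, and let $z\in \R ^r$. For $\delta \in \Delta$ put
$\ell =-(y,\delta )>0$.

1) If $(z,\delta )$ is a non-zero integer, then
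$c/\ell ^2\leq |(z,z)|+2|(z,y)|/\ell$.

2) If $(z,\delta )=0$, then $\| z\| \leq C\,(|(z,z)|^{1/2}+|(z,y)|/\ell )$.

3) If $y$ lies in no cusp, then $\| y\| \leq C_R\sqrt{c}$ and
$\| z\| ^2\leq C_R\,((z,z)+2(z,y)^2/c)$.

4) The cusps are disjoint. If $y\in U_\delta$ and $s_iy=y$, then
$s_i\delta =\delta$.
\end{prop}

The support of $\delta \in \Delta$ is an extended Dynkin diagram, and $\delta$
is its minimal imaginary root. The set $I_\delta =\{ i~|~(\e _i,\delta )=0\}$
consists of this support and of some diagrams of type $A$ not adjacent to it.
Choose an extending vertex $e$ of the support, and let $\Lambda _\delta$ be the
positive definite lattice spanned by its other vertices. Let $W_\delta$ be
generated by the $s_i$, $i\in I_\delta$. Each element of $W_\delta$ is uniquely
a product $t_\gamma g_0$, where $g_0$ lies in the finite Weyl group of
$I_\delta \backslash \{ e\}$, $\gamma \in \Lambda _\delta$ and
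\begin{equation}\label{transl}
t_\gamma (v)=v+(v,\delta )\gamma -
\Bigl( (v,\gamma )+\frac{1}{2}(\gamma ,\gamma )(v,\delta )\Bigr) \delta ~,
\end{equation}
see \cite[\S 6.5]{Kac}. The formula is valid on all of $\Z ^r$, because it gives
$t_\gamma t_{\gamma '}=t_{\gamma +\gamma '}$, and $t_\beta =s_{\delta -\beta}s_\beta$
for the roots $\beta \in \Lambda _\delta$.\\

{\bf E) Reduction along a line.}

Let $\alpha$ be a positive root. We define $w_m\in W$ and numbers $\tau _m$,
starting from $w_0=1$, $\tau _0=0$. Put
\[ \alpha ^m=w_m\alpha ~,\qquad y_m(t)=w_m(x+t\alpha )~.\]
Suppose that $\alpha ^m$ is a positive root and $y_m(\tau _m)\in F$. If
$\alpha ^m$ is terminal, put $\tau _{m+1}=\tau _m$ and stop. Otherwise there are
vertices $i$ with $(\alpha ^m,\e _i)>0$. Let $\tau _{m+1}$ be the least
$t\geq \tau _m$ at which $(y_m(t),\e _i)=0$ for such a vertex $i$, and put
$w_{m+1}=s_iw_m$.

Since $w_mx\geq 0$ and $\alpha ^m\geq 0$, the segment
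$y_m([\tau _m,\tau _{m+1}])$ lies in $F$. We call it {\em stage} $m$. Its end
point is fixed by $s_i$ and is the initial point of stage $m+1$, so the
construction continues. By Proposition~\ref{depth} it stops at
$m=L=D(\alpha )$. We call the whole sequence the {\em run} of $\alpha$.

At each point $y=y_m(t)$ of stage $m$ one has, for all $\delta \in \Delta$,
\begin{equation}\label{three}
c(y)\geq 1~,\qquad \| y\| \geq t\| \alpha ^m\| ~,\qquad
-(y,\delta )\geq 1+t\,|(\alpha ^m,\delta )|~.
\end{equation}
Indeed, $(y,\alpha ^m)\leq 0$ gives
$c(y)\geq -(y,w_mx)=-(x,x)-t(x,\alpha )\geq 1$. The other two inequalities hold
because $w_mx$ and $\alpha ^m$ are non-negative and $(w_mx,\delta )$ is a
non-zero integer.

Write $A=\Z ^s\oplus A_0$ with $A_0$ finite, and let
$u_\nu =(z_\nu ,\cdot \,)$, $\nu =1,\ldots ,s$, be the integer components of
$\chi$. {\em From now on $R$ is an integer such that}
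\begin{equation}\label{R}
R\geq 2~,\qquad R\geq c(x)~,\qquad
R\geq |(z_\nu ,z_\nu )|+4|u_\nu (x)|\quad {\rm for~all~}\nu ~.
\end{equation}
A stage is {\em thick} if it contains a point lying in no cusp. Stage $0$ is
thick, as it contains $x$. A stage which is not thick lies in a single cusp
$U_\delta$, because it is connected; we call it a {\em $\delta$-stage}. For a
linear form $f$ and for $\chi$ we write $f_m=fw_m^{-1}$ and
$\chi _m=\chi w_m^{-1}$.

\begin{prop}\label{bounded}
1) For each integer linear form $f$ there is a computable constant $K\geq 1$,
independent of $\alpha$, such that at every thick stage
\begin{equation}\label{thick}
\| f_m\| \leq K\,(1+|f(\alpha )|/\| \alpha ^m\| )~.
\end{equation}

2) There is a finite computable set ${\cal X}$ of parameters with the following
property. Suppose that $\chi (\alpha )=0$, or that $\chi (\alpha )=\chi (x)$ and
$(\alpha ,\alpha )<0$. Then $\chi _m\in {\cal X}$ at every stage, and
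$\chi _m(\delta )\in A_0$ at every $\delta$-stage.
\end{prop}

\subsection{Proofs of the propositions\protect\label{prprop}}

{\bf Proof of Proposition~\ref{depth}:}

Call {\em splitting} of a positive root $\alpha$ an unordered pair of positive
roots with sum $\alpha$, at least one of which is a real root $\beta$ with
$(\alpha ,\beta )>0$. Let $D(\alpha )=D(-\alpha )$ be the number of splittings.
Terminal roots have none.

Let $\alpha \neq \e _i$ be positive with $(\alpha ,\e _i)>0$, and put
$\alpha '=s_i\alpha$. The reflection $s_i$ is a bijection between the splittings
of $\alpha$ and those of $\alpha '$ which do not contain $\e _i$. As strings are
unbroken, $\{ \e _i,\alpha -\e _i\}$ is a splitting of $\alpha$. No splitting
$\{ \e _i,\beta \}$ of $\alpha '$ exists: one has $(\alpha ',\e _i)<0$, and for
real $\beta$ also $(\alpha ',\beta )=2+(\e _i,\beta )=(\alpha ',\e _i)<0$.
Hence $D(\alpha )=D(\alpha ')+1$. This gives the finiteness of $D$, by induction
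on the height, and the inequality
$|D(s_i\alpha )-D(\alpha )|\leq 1$ for all roots.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{adm}:}

$1^0$. An admissible $w$ maps the positive roots from $\ker \psi$ bijectively
onto those from $\ker \psi w^{-1}$, and it preserves sums and $p$. This gives
the first two sentences of part 1). The successive reflections of a reduced
expression of $w$ change the signs exactly of the positive roots $\beta$ with
$w\beta <0$. None of these lies in $\ker \psi$, which gives the last sentence.

$2^0$. Let $\beta \in \ker \psi$ be a positive real root such that
$(\alpha ,\beta )>0$ and $s_\beta \alpha >0$. Then the decomposition
$\alpha =s_\beta \alpha +\beta +\ldots +\beta$ shows that
$\alpha \notin \Sigma (\psi )$. For $\beta =\e _i$ this is part 2).

$3^0$. The reflections of the $j$-th leg permute the numbers $m_{j,a}$ and
preserve $\alpha _0>0$. The last of these numbers is a coordinate of the root,
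so all of them are non-negative. If $a<b$ and $\xi _{j,a}=\xi _{j,b}$, apply
$2^0$ to $\beta =\e _{[j,a]}+\ldots +\e _{[j,b-1]}$. One gets
$m_{j,b}-m_{j,a}=(\alpha ,\beta )\leq 0$. Thus the numbers $m_{j,a}$ belonging
to one eigenvalue form a partition. The dual partition gives the sizes of the
Jordan blocks of the required class.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{lorentz}:}

$1^0$. Put $e=(z,\delta )$. The vector $z+(e/\ell )y$ lies in $\delta ^\perp$,
so
\[ (z,z)+2e(z,y)/\ell -e^2c/\ell ^2\geq 0~.\]
Dividing by $e^2\geq |e|\geq 1$, one obtains part 1).

$2^0$. In part 2) write $z=z'+\lambda \delta$, with $z'$ in a fixed rational
complement of $\R \delta$ in $\delta ^\perp$. The form is positive definite on
this complement, so $\| z'\| \leq C|(z,z)|^{1/2}$. By (\ref{dec}),
$(z,y)=(z',y')-\lambda \ell$ with $\| y'\| \leq C\ell$. This bounds $|\lambda |$
as required.

$3^0$. In part 3) write $y=\sum \mu _vv$ as a non-negative combination of the
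generators, and let $\mu _v$ be the greatest coefficient. One has
$c\geq \mu _v|(y,v)|$. If $(v,v)<0$, then $|(y,v)|\geq \mu _v$. If
$v\in \Delta$, then $|(y,v)|\geq \sqrt{c/R}$. In both cases
$\mu _v\leq \sqrt{Rc}$, whence $\| y\| \leq C_R\sqrt{c}$.

The quadratic form $z\mapsto (z,z)+2(z,y)^2/c$ is positive definite, and its
coefficients are now bounded by a constant $C_R$. Its determinant is the
absolute value of the determinant of $(\cdot ,\cdot )$, hence at least $1$. So
its least eigenvalue has a computable positive lower bound.

$4^0$. Let $\delta '\neq \delta$ be in $\Delta$ and $\ell '=-(y,\delta ')$.
Part 1) for $z=\delta '$ gives $c\leq 2\ell \ell '$, whereas
$c>R\ell \ell '$ on $U_\delta \cap U_{\delta '}$. If $(y,\e _i)=0$ and
$(\delta ,\e _i)\neq 0$, part 1) for $z=\e _i$ gives $c\leq 2\ell ^2$, so
$y\notin U_\delta$.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{terminal}:}

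$1^0$. The positive roots supported in a connected non-wild subgraph form a
finite set or finitely many progressions $\beta +j\delta$, $j\geq 0$. They are
the non-zero vectors $\beta \geq 0$ supported there with $(\beta ,\beta )\leq 2$.

A real root $\alpha \in \ker \psi$ of this kind fails to be in $\Sigma (\psi )$
exactly when it is a sum of at least two positive roots $\beta _\nu$ from
$\ker \psi$. In that case $(\alpha ,\beta _\nu )>0$ for some $\nu$, and then
$\alpha -\beta _\nu$ is a positive root. So it suffices to test sums of two
roots, which is a first-order condition. An imaginary root
$m\delta \in \ker \psi$ lies in $\Sigma (\psi )$ if and only if no $m'\delta$
with $0<m'<m$ lies in $\ker \psi$. These conditions define linear sets.

$2^0$. Let $\alpha \in F\cap \ker \psi$ have wild support. By
\cite[Theorem 8.1]{CB1}, in the form given for stars in \cite[\S 5]{CB2},
$\alpha$ lies in the set $\Sigma (0)$ of the zero parameter, and hence in
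$\Sigma (\psi )$, unless $\alpha =m\delta +\e _i$. Here $m\geq 2$, $\delta$ is
the minimal imaginary root of an extended Dynkin subgraph, and $i$ is a further
vertex, joined to an extending vertex $e$. We claim that such an $\alpha$ lies
in $\Sigma (\psi )$ if and only if $\psi (\delta )\neq 0$.

One has $p(\alpha )=m$. If $\psi (\delta )=0$, the decomposition
$\alpha =\e _i+\delta +\ldots +\delta$ violates the strict inequality.
Conversely, any decomposition of $\alpha$ has one summand $\e _i+\gamma$, with
$p(\e _i+\gamma )=\gamma _e-(\gamma ,\gamma )/2$. The other summands $\beta$
satisfy $p(\beta )\leq \beta _e$, with equality only if $\beta =\delta$ or
$\beta _e=0$. So the values of $p$ add up to at most $m$. In case of equality
$\gamma \in \Z \delta$, and the other summands add up to a positive multiple of
$\delta$. Then one of them equals $\delta$, and $\psi (\delta )=0$. This proves
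the claim, and $T(\psi )$ is linear.

$3^0$. The elements of $T(\psi )$ with $p=0$ or $p=1$ are those of $1^0$. Among
them the terminal ones are vectors $\e _i$ and at most one multiple of each
$\delta \in \Delta$. If $p(\alpha )=d\geq 2$, then $\alpha \in F$,
$c(\alpha )=2d-2$ and $|(\alpha ,\delta )|\geq 1$ for all $\delta \in \Delta$.
Part 3) of Proposition~\ref{lorentz}, with $2d-2$ in place of $R$, bounds
$\| \alpha \|$.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{bounded}:}

$1^0$. Let $f=(z,\cdot \,)$. Then $f_m=(w_mz,\cdot \,)$,
$(w_mz,w_mz)=(z,z)$ and
\[ f_m(y_m(t))=f(x)+tf(\alpha )~.\]
At a point $y=y_m(t)$ outside the cusps, part 3) of Proposition~\ref{lorentz}
and (\ref{three}) give
\[ \| f_m\| \leq C_R\Bigl( |(z,z)|^{1/2}+|f(x)|+
\frac{t\,|f(\alpha )|}{\sqrt{c(y)}}\Bigr) ~,\qquad
\frac{t}{\sqrt{c(y)}}\leq \frac{\| y\|}{\| \alpha ^m\| \sqrt{c(y)}}\leq
\frac{C_R}{\| \alpha ^m\|}~.\]
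This proves part 1).

$2^0$. Let $u=(z,\cdot \,)$ be one of the components $u_\nu$. In both cases of
part 2) one has $|u(\alpha )|\leq |u(x)|$, so (\ref{thick}) bounds $u_m$ at the
thick stages.

Let $y$ be a point of a $\delta$-stage and $\ell =-(y,\delta )$. Either
$u(\alpha )=0$, or $(\alpha ,\alpha )<0$ and hence $|(\alpha ^m,\delta )|\geq 1$.
In both cases (\ref{three}) gives $|u_m(y)|/\ell \leq 2|u(x)|$. If
$u_m(\delta )\neq 0$, then part 1) of Proposition~\ref{lorentz} and (\ref{R})
give $c(y)\leq R\ell ^2$, which contradicts $y\in U_\delta$. So
$u_m(\delta )=0$, and part 2) of that proposition bounds $u_m$.

The bounds do not depend on $\alpha$. Let ${\cal X}$ be the set of all
parameters whose integer components satisfy them. It is finite because $A_0$ is
finite.~~~~$\Box$

\section{Proof of Theorem \protect\ref{main}\protect\label{prtm}}

{\bf Proof of part 1):}

$1^0$. Join $\psi$ and $\psi s_i$ by an edge labelled $i$ whenever both lie in
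${\cal X}$ and $\psi (\e _i)\neq 0$. Let ${\cal G}$ be the component of $\chi$
in this finite graph. A path from $\chi$ to $\psi$ defines an admissible $w$ with
$\chi w^{-1}=\psi$. In particular, closed paths at $\chi$ define elements of
$G$. For each vertex $\psi$ of ${\cal G}$ fix a path from $\chi$ to $\psi$, and
denote its element by $w_\psi$.

$2^0$. {\em Every $w\in G$ is defined by a closed path.} Consider the run of the
positive root $\alpha =w^{-1}x$. One has $\chi (\alpha )=\chi (x)$ and
$(\alpha ,\alpha )<0$, so all $\chi _m$ lie in ${\cal X}$.

The run ends with $w_Lw^{-1}x\in F$. For $g\neq 1$ in $W$ some $g^{-1}\e _i$ is
negative, so $(gx,\e _i)>0$ and $gx\notin F$. Hence $w_L=w$.

Let $w_{m+1}=s_iw_m$ and $\beta =w_m^{-1}\e _i$. By construction
$(\alpha ,\beta )>0$ and $(x+\tau _{m+1}\alpha ,\beta )=0$. Thus
$(x,\beta )\leq 0$ and $(x,w\beta )>0$, i.e. $\beta$ is positive and $w\beta$ is
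negative. As $w$ is admissible, $\chi _m(\e _i)=\chi (\beta )\neq 0$. So the run
is a closed path in ${\cal G}$.

It follows that $G$ is a quotient of the fundamental group of the finite graph
${\cal G}$. This gives a computable finite set of generators.

$3^0$. Put $T=\bigcup _\psi w_\psi ^{-1}T(\psi )$, the union being over the
vertices of ${\cal G}$. By Propositions~\ref{adm} and \ref{terminal} this is a
computable linear subset of $\Sigma (\chi )$.

Let $\alpha \in \Sigma (\chi )$. By Proposition~\ref{adm}, all steps of its run
are admissible and $\alpha ^m\in \Sigma (\chi _m)$. By
Proposition~\ref{bounded}, the run is a path in ${\cal G}$. Let $\psi$ be its
end. Then $g=w_L^{-1}w_\psi \in G$ and
\begin{equation}\label{orbit}
\alpha =g\,w_\psi ^{-1}\alpha ^L~,\qquad
\mbox{where $\alpha ^L\in \Sigma (\psi )$ is terminal.}
\end{equation}
Hence $\Sigma (\chi )=G\cdot T$.\\

{\bf Proof of part 2):}

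$4^0$. In (\ref{orbit}) there are finitely many possibilities for $\psi$. If
$p(\alpha )=d$, then $p(\alpha ^L)=d$, and by Proposition~\ref{terminal} there
are finitely many possibilities for $\alpha ^L$, all computable. So the vectors
$w_\psi ^{-1}\alpha ^L$ form a finite set meeting every orbit with $p=d$. The
remaining assertions follow from
${\cal M}(g\alpha )\cong {\cal M}(\alpha )$.\\

{\bf Proof of part 3):}

$5^0$. Add the condition $\alpha _0>0$ to the definition of ${\cal P}$. By
Theorem~\ref{known} and part 3) of Proposition~\ref{adm}, we have to decide
whether $\Sigma (\chi )$ meets ${\cal P}$.

Let $\Phi$ be the finite set of integer linear forms which occur in the
inequalities defining ${\cal P}$. Let $B\geq 1$ bound the absolute values of the
constants in these inequalities. Let $N$ be a positive common multiple of the
moduli of the congruences and of the order of $A_0$. Call two roots $\alpha$ and
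$\tilde{\alpha}$ {\em similar} if

\begin{itemize}
\item $p(\alpha )=p(\tilde{\alpha})$ and $\alpha \equiv \tilde{\alpha}$ modulo
$N$;
\item for each $f\in \Phi$ the numbers $f(\alpha )$ and $f(\tilde{\alpha})$ are
equal, or both $>B$, or both $<-B$.
\end{itemize}
Similar roots belong to ${\cal P}$ simultaneously. Call
$\alpha \in \Sigma (\chi )$ {\em minimal} if no similar element of
$\Sigma (\chi )$ has smaller depth. It suffices to look for minimal elements.

$6^0$. An {\em excursion} of a run is a maximal block $m+1,\ldots ,m'$ of
consecutive stages which are not thick. Stage $m$ is then thick. Consecutive
stages have a point in common, so the block consists of $\delta$-stages for one
$\delta \in \Delta$. By part 4) of Proposition~\ref{lorentz}, the reflections
performed at the end points of these stages fix $\delta$. Hence
$w_{m'}w_m^{-1}\in W_\delta$. Moreover, the integer
\[ h=-(\alpha ^l,\delta )\geq 0\]
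is the same for $m\leq l\leq m'$, and also for $l=m'+1$ if $m'<L$. We call it
the {\em level} of the excursion.

The next two lemmas are proved in Section~\ref{prlemmas}.

\begin{lm}\label{fewthick}
There is a computable $L_1$ such that the run of a minimal element has at most
$L_1$ thick stages.
\end{lm}

\begin{lm}\label{shortexc}
There is a computable $L_2$ such that in the run of a minimal element each
excursion of positive level has at most $L_2$ stages.
\end{lm}

$7^0$. Let $\alpha$ be minimal, and let $m_0$ be the first index with
$\alpha ^{m_0}\in T(\chi _{m_0})$. It exists because $\alpha ^L$ is terminal.

Suppose that an excursion $m+1,\ldots ,m'$ has level $0$. Then
$(\alpha ^m,\delta )=0$. Since $(\e _i,\delta )\leq 0$ for all $i$, the support
of $\alpha ^m$ lies in $I_\delta$, so it is not wild and $m\geq m_0$. Hence each
of the stages $0,\ldots ,m_0$ is thick or belongs to an excursion of positive
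level. Every excursion follows a thick stage, so
\[ m_0\leq L_0:=L_1(L_2+1)~.\]

$8^0$. Consequently $\Sigma (\chi )$ meets ${\cal P}$ if and only if one of the
sets
\[ {\cal P}\cap w^{-1}T(\chi w^{-1})\]
is non-empty, where $w$ runs over the compositions of at most $L_0$
successively admissible reflections. These are finitely many computable linear
subsets of $\Sigma (\chi )$. So one can decide whether one of them is non-empty,
and find a point in it. Similar roots have the same value of $p$, so by
Proposition~\ref{terminal} the same procedure works when $p(\alpha )$ is
prescribed.

The theorem is proved.~~~~$\Box$\\

{\bf Proof of Corollary~\ref{cor}:}

For algebraic eigenvalues $\ker \chi$ is computable. In the additive version
this is linear algebra. In the multiplicative one it follows from Masser's
effective bound for a basis of the lattice of multiplicative relations between
algebraic numbers \cite{Ma}.

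The composition factors of a solution are irreducible solutions. Hence the
first two assertions follow from part 3) of the theorem. For the last one, by
parts 1) and 2) it suffices to decide whether the $G$-orbit of a given vector
is finite. If it is, then $G$ acts on the lattice spanned by the orbit through a
finite group. This group injects under reduction modulo $3$ (Minkowski), so the
orbit has at most $3^{r^2}$ elements. It remains to apply the generators of $G$
until the orbit closes up or exceeds this bound.~~~~$\Box$

\section{Proofs of the lemmas\protect\label{prlemmas}}

For a vector $\beta \neq 0$ write $[\beta ]=\beta /\| \beta \|$. Choose $K$ so
that (\ref{thick}) holds for all $f\in \Phi$, and put
\[ \eta =1/(2K)~,\qquad B_1=4KB~.\]
Both proofs use the following

\begin{rem}\label{robust}
Let $m$ be a thick stage, and let $f\in \Phi$ satisfy $\| f_m\| >B_1$. Let
$\beta$ be a positive root with $\| [\beta ]-[\alpha ^m]\| \leq \eta /2$. Then
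$f(\alpha )=f_m(\alpha ^m)$ and $f_m(\beta )$ are both $>B$ or both $<-B$.

Indeed, (\ref{thick}) gives
$|f_m([\alpha ^m])|\geq \| f_m\| /K-1\geq \eta \| f_m\|$. So $f_m([\beta ])$ has
the same sign, and both numbers are at least $\eta \| f_m\| /2>B$ in absolute
value. Finally, $\| \alpha ^m\| \geq 1$ and $\| \beta \| \geq 1$.
\end{rem}

{\bf Proof of Lemma~\ref{fewthick}:}

$1^0$. Divide the simplex $\{ y\geq 0,~\| y\| =1\}$ into finitely many cells of
diameter at most $\eta /2$. The {\em state} of a thick stage $m$ consists of

\begin{itemize}
\item the parameter $\chi _m\in {\cal X}$;
\item the class of $\alpha ^m$ modulo $N$ and the cell of $[\alpha ^m]$;
\item for each $f\in \Phi$, the form $f_m$ if $\| f_m\| \leq B_1$, and the
symbol $\infty$ otherwise.
\end{itemize}
Let $L_1$ be the number of possible states. We show that $\alpha$ is not minimal
if two thick stages $m<m'$ of its run have the same state.

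$2^0$. Put $\tilde{\alpha}=w_m^{-1}\alpha ^{m'}$. As
$\alpha ^{m'}\in \Sigma (\chi _{m'})=\Sigma (\chi _m)$, one has
$\tilde{\alpha}\in \Sigma (\chi )$. Clearly $p(\tilde{\alpha})=p(\alpha )$ and
$\tilde{\alpha}\equiv \alpha$ modulo $N$.

Let $f\in \Phi$; then $f(\tilde{\alpha})=f_m(\alpha ^{m'})$. If
$\| f_m\| \leq B_1$, then $f_m=f_{m'}$ and $f(\tilde{\alpha})=f(\alpha )$.
Otherwise Remark~\ref{robust} applies with $\beta =\alpha ^{m'}$. So
$\tilde{\alpha}$ is similar to $\alpha$. By Proposition~\ref{depth},
\[ D(\tilde{\alpha})\leq m+D(\alpha ^{m'})=m+L-m'<L=D(\alpha )~.\qquad \Box \]

{\bf Proof of Lemma~\ref{shortexc}:}

Consider an excursion $m+1,\ldots ,m'$ in $U_\delta$, of level $h\geq 1$. As
$\Delta$ is finite, it suffices to find $L_2$ for one $\delta$.

$1^0$. {\em One has $\alpha ^{m'}=v'+\mu \delta$ with $\mu \geq 0$ and
$\| v'\| \leq C_Rh$.}

If $m'=L$, then $\alpha ^{m'}$ is some $\e _i$, or it lies in $F$ and
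(\ref{dec}) applies. Let $m'<L$. Stage $m'+1$ begins in $U_\delta$ and is thick.
Let $y$ be its first point outside $U_\delta$. The cusps are open and disjoint,
so $y$ lies in none of them.

Along this stage the functions $c$ and $\ell =-(\cdot \,,\delta )$ have at $y$
the derivatives $2|(y,\alpha ^{m'+1})|$ and $h$ with respect to $t$. The quotient
$c/\ell ^2$ exceeds $R$ before $y$ and equals $R$ at $y$. So its derivative at
$y$ is non-positive, which means that
\[ |(y,\alpha ^{m'+1})|\leq hc/\ell =h\sqrt{Rc}~.\]
As $(\alpha ,\alpha )\leq 2$, part 3) of Proposition~\ref{lorentz} gives
$\| \alpha ^{m'+1}\| \leq C_Rh$. The vector $\alpha ^{m'}$ differs from
$\alpha ^{m'+1}$ by one reflection $s_i$, so the claim holds with $\mu =0$.

$2^0$. Put $g=w_{m'}w_m^{-1}\in W_\delta$ and write $g^{-1}=t_\gamma g_0$ as in
part D) of Subsection~\ref{facts}. Put $v=g_0\alpha ^{m'}$, so that
$\alpha ^m=t_\gamma (v)$. By $1^0$ one has $v=v_0+\mu \delta$ with
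$\| v_0\| \leq K'h$, where $K'$ is computable and independent of $\alpha$. For
every $\gamma '\in \Lambda _\delta$ formula (\ref{transl}) reads
\begin{equation}\label{parab}
t_{\gamma '}(v)=v_0-h\gamma '+
\Bigl( \mu +\frac{h}{2}(\gamma ',\gamma ')-(v_0,\gamma ')\Bigr) \delta ~.
\end{equation}
The lattice $\Lambda _\delta$ is positive definite. So, as
$\| \gamma '\| \rightarrow \infty$, one has
$\| t_{\gamma '}(v)\| \rightarrow \infty$ and
$[t_{\gamma '}(v)]\rightarrow [\delta ]$. The rate is computable and uniform in
$h\geq 1$, $\mu \geq 0$ and $\| v_0\| \leq K'h$. Put $B_2=K'B_1+B$, and choose
$B_3$ so that $\| \gamma '\| \geq B_3$ implies
\begin{equation}\label{near}
\| [t_{\gamma '}(v)]-[\delta ]\| \leq
\min \Bigl( \frac{\eta}{4},\frac{1}{2B_1\| \delta \|}\Bigr) ~,\qquad
\| t_{\gamma '}(v)\| >2B\| \delta \| ~.
\end{equation}

$3^0$. Divide all elements $g=(t_\gamma g_0)^{-1}$ of $W_\delta$ into finitely
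many classes according to the following data:

\begin{itemize}
\item[a)] $g_0$, the class of $\gamma$ modulo $N$, and whether
$\| \gamma \| \geq B_3$;
\item[b)] for each integer form $f'$ with $\| f'\| \leq B_1$, the value
$f'(\gamma )$ if $|f'(\gamma )|\leq B_2$, and its sign otherwise;
\item[c)] the set of pairs $\psi ,\psi '\in {\cal X}$ such that
$\psi (\delta )\in A_0$, $g$ is admissible for $\psi$, and $\psi g^{-1}=\psi '$.
\end{itemize}

For fixed $g_0$ each class is a computable linear set of vectors $\gamma$. For
a) and b) this is clear. In c) one has $N\psi (\delta )=0$. So by (\ref{transl})
the parameter $\psi t_\gamma g_0$ is an affine function of $\gamma$ on each class
modulo $N$. Further, $g$ can change the signs only of the real roots supported
in $I_\delta$. These form a finite set together with finitely many progressions
$\beta +j\delta$, and
\[ g(\beta +j\delta )=g_0^{-1}\beta +(j+(\beta ,\gamma ))\delta ~.\]
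So admissibility is a first-order condition on $\gamma$.

One can therefore compute a representative of each non-empty class. Let $L_2$
bound the lengths, as words in the $s_i$, of these representatives and of the
finitely many elements with $\| \gamma \| <B_3$.

$4^0$. Return to the excursion and suppose that $m'-m>L_2$. We show that
$\alpha$ is not minimal. The element $g$ lowers the depth of $\alpha ^m$ by
$m'-m$. So its length exceeds $L_2$, and $\| \gamma \| \geq B_3$. Let
$\tilde{g}=(t_{\tilde{\gamma}}g_0)^{-1}$ be the representative of its class. Put
\[ \beta =\tilde{g}^{-1}\alpha ^{m'}=t_{\tilde{\gamma}}(v)~,\qquad
\tilde{\alpha}=w_m^{-1}\beta ~.\]
By Proposition~\ref{bounded}, $\chi _m(\delta )=\chi _{m+1}(\delta )\in A_0$.
Hence c) shows that $\tilde{g}$ is admissible for $\chi _m$ and
$\chi _m\tilde{g}^{-1}=\chi _{m'}$. Thus $\beta \in \Sigma (\chi _m)$ and
$\tilde{\alpha}\in \Sigma (\chi )$. Moreover,
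\[ D(\tilde{\alpha})\leq m+L_2+(L-m')<L~.\]

$5^0$. It remains to check that $\tilde{\alpha}$ is similar to $\alpha$. The
values of $p$ agree. By a) and (\ref{transl}), $\beta \equiv \alpha ^m$ modulo
$N$, so $\tilde{\alpha}\equiv \alpha$ modulo $N$. Both $\alpha ^m$ and $\beta$
satisfy (\ref{near}). Let $f\in \Phi$. We compare $f(\alpha )=f_m(\alpha ^m)$
with $f(\tilde{\alpha})=f_m(\beta )$ in three cases.

{\em Case A) $\| f_m\| >B_1$.} Stage $m$ is thick, and
$\| [\beta ]-[\alpha ^m]\| \leq \eta /2$ by (\ref{near}). So
Remark~\ref{robust} applies.

{\em Case B) $\| f_m\| \leq B_1$ and $f_m(\delta )\neq 0$.} Then
$|f_m([\delta ])|\geq 1/\| \delta \|$. By (\ref{near}), the numbers
$f_m([\alpha ^m])$ and $f_m([\beta ])$ have the sign of $f_m(\delta )$ and are
at least $1/(2\| \delta \| )$ in absolute value. So $f(\alpha )$ and
$f(\tilde{\alpha})$ are both $>B$ or both $<-B$.

{\em Case C) $\| f_m\| \leq B_1$ and $f_m(\delta )=0$.} By (\ref{parab}),
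\[ f(\alpha )=f_m(v_0)-hf_m(\gamma )~,\qquad
f(\tilde{\alpha})=f_m(v_0)-hf_m(\tilde{\gamma})~,\qquad
|f_m(v_0)|\leq K'B_1h~.\]
If $|f_m(\gamma )|\leq B_2$, the two values are equal by b). Otherwise
$f_m(\gamma )$ and $f_m(\tilde{\gamma})$ have the same sign and exceed
$B_2=K'B_1+B$ in absolute value. Then the two values are both $>B$ or both
$<-B$.

So $\alpha$ is not minimal, and the lemma is proved.~~~~$\Box$

\end{document}
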